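# A short proof of the Airy–Gaussian asymptotics for Wigner distributions of orbital coherent states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohr showed that the Wigner distribution of an orbital coherent state of the isotropic harmonic oscillator has an Airy profile normal to the energy surface and a Gaussian profile tangent to it. We give a short, self-contained proof of the uniform expansion, in every dimension. It consists of a Gaussian integral, one variation-of-constants estimate and a shift of the Airy argument. It gives a sharper remainder on a larger region and corrects three slips in the printed formula.

## 1. The theorem

### Setting

Fix $d\ge2$ and $E>0$. For an integer $N\ge1$ put
$$M=N+\tfrac d2,\qquad n=N+\tfrac12,\qquad \hbar=E/M.$$
Let $\gamma_0\subset\mathbb R^{2d}$ be the oscillator orbit $x=\sqrt E(\cos t,\sin t,0,\dots,0)$, $\xi=\dot x$. Its orbital coherent state is
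$$\varphi_N^{\gamma_0}(x)=(\pi\hbar)^{-d/4}(N!\,\hbar^N)^{-1/2}(x_1+ix_2)^Ne^{-|x|^2/2\hbar}.$$
Every orbit of energy $E$ has the form $\gamma=U\gamma_0$ with $U\in \mathrm{SU}(d)$. The state $\varphi_N^\gamma$ is the image of $\varphi_N^{\gamma_0}$ under the metaplectic operator of $U$. Its Wigner distribution is
$$W_N^\gamma(x,\xi)=(2\pi\hbar)^{-d}\int_{\mathbb R^d}\varphi_N^\gamma(x+\tfrac v2)\,\overline{\varphi_N^\gamma(x-\tfrac v2)}\,e^{-iv\cdot\xi/\hbar}\,dv.$$

Take $p\in\gamma$. Let $p,v_1,\dots,v_{2d-2}$ be an orthogonal basis of the normal space to $\gamma$ at $p$, with each vector of length $\sqrt{2E}$. Write
$$z(u,w)=(1+u)p+\sum_j w_jv_j,\qquad r=1+u.$$

For $u>-1$ define the real analytic function
$$a(u)=u\Big(6\int_0^1\sqrt{t(2+tu)}\,dt\Big)^{2/3}.$$
The substitution $s=tu$ gives
$$|a|^{3/2}=6\,\Big|\int_0^u\sqrt{|s|(s+2)}\,ds\Big|=\begin{cases}3\big(r\sqrt{r^2-1}-\operatorname{arccosh}r\big),&u\ge0,\\ 3\big(\arccos r-r\sqrt{1-r^2}\big),&u\le0.\end{cases}\tag{1}$$
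So $a$ is the function used by Lohr, and
$$a\,a'^2=16u(u+2),\qquad a'>0,\qquad a'(0)=2^{5/3}.\tag{2}$$
Finally, set
$$G=\sqrt{\frac2{ra'}},\qquad b=\frac a3+\frac{d-1}4\,ra',\qquad \mu_0=4\pi G\cosh(b\sqrt a),\qquad \mu_1=4\pi G\,\frac{\sinh(b\sqrt a)}{\sqrt a}.$$
The last two expressions are even in $\sqrt a$, so they are real analytic in $u$. We have $\mu_0(0)=2^{5/3}\pi$ and $\mu_1(0)=2^{4/3}\pi(d-1)$.

**Theorem.** *Let $K\subset(-1,\infty)$ be compact and put $X=N^{2/3}a(u)$. As $N\to\infty$, uniformly in $u\in K$, $w\in\mathbb R^{2d-2}$ and the choice of $\gamma,p,v_j$,*
$$\frac{W_N^\gamma(z(u,w))}{N^{d-1/3}}=\frac{e^{-2M|w|^2}}{4\pi^{d+1}E^d}\left[\Big(\mu_0(u)+O(N^{-1})\Big)\operatorname{Ai}(X)+\Big(\frac{\mu_1(u)}{N^{1/3}}+O(N^{-1})\Big)\operatorname{Ai}'(X)\right].\tag{3}$$
*In particular, locally uniformly in $(u,w)\in\mathbb R^{2d-1}$,*
$$\lim_{N\to\infty}\frac1{N^{d-1/3}}\,W_N^\gamma\Big(z\Big(\frac u{(2N)^{2/3}},\frac w{(2N)^{1/2}}\Big)\Big)=\frac{e^{-|w|^2}}{2^{1/3}\pi^dE^d}\operatorname{Ai}(2u).\tag{4}$$

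### Previous results

De Bièvre [DB] proved that these states concentrate on $\gamma$. The limit (4), together with a uniform expansion for small $(u,w)$, is the main theorem of Lohr [Lo, Theorems 1.3 and 4.3].

Lohr's is the only proof I know in the literature. It uses stationary phase with a complex phase and parameters [Hö, Theorem 7.7.12], which rests on the Malgrange preparation theorem. It then shifts a contour, applies the Chester–Friedman–Ursell theorem on coalescing saddles [CFU], and determines the branches of a cubic normal form.

A second route can be assembled from known results. The Wigner distributions of such states have a closed form in terms of Laguerre polynomials. This is due to Groenewold [G] in one dimension and to Simon and Agarwal [SA] in two; see also [V]. Uniform Airy asymptotics for Laguerre polynomials were proved by Erdélyi [E], Olver [O, Chapter 11], and Frenzen and Wong [FW]. Hanin and Zelditch [HZ] take the analogous route for eigenspace projections. On this route the analysis lies in the quoted asymptotics, which rest on general turning-point theory or again on coalescing saddles.

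### What is new

**The proof.** Sections 2–4 prove the theorem without quoting any result on oscillatory integrals, turning points or Laguerre asymptotics. The statements of Lemmas 1 and 2 are known, and Lemma 2 uses the comparison functions and integral equation of Langer [La] and Olver. However, we need none of the existence theory, successive approximations or auxiliary modulus functions of the general method. Our solution is already explicit, so one estimate in a weighted supremum norm suffices.

**The range and remainder.** Formula (3) holds for all $w$ and on any compact set of $u>-1$. Its remainder keeps both the Gaussian decay and the Airy decay.

**Corrections.** The uniform formula printed in [Lo] is not correct as it stands. Its $\operatorname{Ai}'$ term should have order $N^{-1/3}$ rather than $N^{-2/3}$, and the factors $e^{-u(u+2)}$ and $1+O(N^{-1})$ are missing from its main term. All three features are present in Lohr's own derivation, and Section 5 shows that they are necessary. The function $a$, the value $2^{5/3}\pi$ and the limit (4) are exactly as he states them.

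### Standard facts used

We use Stirling's formula, in the form $N!=\sqrt{2\pi}\,n^ne^{-n}(1+O(n^{-1}))$, and metaplectic covariance, $W_N^{U\gamma_0}=W_N^{\gamma_0}\circ U^{-1}$ [F, Chapter 4].

We also use the basic properties of the solutions $\operatorname{Ai}$ and $\operatorname{Bi}$ of $f''=Xf$ [DLMF, §§9.2, 9.7]. Put
$$\langle X\rangle=1+|X|,\qquad m(X)=\langle X\rangle^{-1/4}\exp\big(-\tfrac23\max(X,0)^{3/2}\big).$$
On the real line,
$$\operatorname{Ai}\operatorname{Bi}'-\operatorname{Ai}'\operatorname{Bi}=\frac1\pi,\qquad |\operatorname{Ai}|\le Cm,\qquad \langle X\rangle^{1/2}|\operatorname{Bi}|+|\operatorname{Bi}'|\le \frac Cm.\tag{5}$$
As $X\to+\infty$, we have $\operatorname{Ai}\sim m/(2\sqrt\pi)$ and $\operatorname{Bi}\to\infty$. Constants $C$ never depend on $N$.

## 2. The exact formula

Define the Laguerre function
$$\ell_N(t)=e^{-t/2}\sum_{k=0}^N(-1)^{N-k}\binom Nk\frac{t^k}{k!}.$$
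Comparing coefficients shows that the polynomial factor $P$ solves $tP''+(1-t)P'+NP=0$. Hence
$$t\ell_N''+\ell_N'=(t/4-n)\,\ell_N.\tag{6}$$

**Lemma 1.** *Write $z=z_\parallel+z_\perp$, with $z_\parallel$ in the plane of $\gamma$ and $z_\perp$ orthogonal to it. Then*
$$W_N^\gamma(z)=(\pi\hbar)^{-d}\,e^{-|z_\perp|^2/\hbar}\,\ell_N\big(2|z_\parallel|^2/\hbar\big).$$

*Proof.* Since $U$ is orthogonal, covariance reduces the claim to $\gamma=\gamma_0$. By scaling we may take $\hbar=1$. For $z=(x,\xi)$ put $\alpha=(x_1+\xi_2)+i(x_2-\xi_1)$, so that $|\alpha|^2=2|z_\parallel|^2$.

Replace $v$ by $2v$ in the Wigner integral. The integrand is then a polynomial times $e^{-|x|^2-|v|^2-2iv\cdot\xi}$. Complete the square by $v\mapsto v-i\xi$ and integrate out $v_3,\dots,v_d$. With $\eta=v_1+iv_2$, this gives
$$W_N^{\gamma_0}(z)=\frac{e^{-|z|^2}}{\pi^{d+1}N!}\int_{\mathbb R^2}(\alpha+\eta)^N(\bar\alpha-\bar\eta)^Ne^{-|\eta|^2}\,dv_1dv_2.$$
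Since $\int\eta^j\bar\eta^ke^{-|\eta|^2}dv_1dv_2=\pi k!\,\delta_{jk}$, the right side equals
$$\frac{e^{-|z|^2}}{\pi^dN!}\sum_{k=0}^N\binom Nk^2(-1)^{N-k}(N-k)!\,|\alpha|^{2k}=\pi^{-d}e^{-|z_\perp|^2}\ell_N(|\alpha|^2).\qquad\square$$

## 3. Comparison with the Airy function

**Lemma 2.** *Fix $u_0>-1$. As $N\to\infty$, uniformly for $u\ge u_0$,*
$$\ell_N\big(4n(1+u)^2\big)=n^{-1/3}G(u)\Big[\operatorname{Ai}\big(n^{2/3}a(u)\big)+O\Big(n^{-1}m\big(n^{2/3}a(u)\big)\Big)\Big].$$

*Proof.* Put $g=(a')^{-1/2}$ and $c=2\sqrt\pi\,n^{n-1/3}e^{-n}/N!$. Define four functions of $u$:
$$y=c^{-1}\sqrt r\,\ell_N(4nr^2),\qquad A=g\operatorname{Ai}(n^{2/3}a),\qquad B=g\operatorname{Bi}(n^{2/3}a),\qquad \omega=g\,m(n^{2/3}a).$$
Let $\|f\|=\sup_{u\ge u_0}|f|/\omega$. By (5), $\|A\|\le C$, and by Stirling's formula, $c=\sqrt2\,n^{-1/3}(1+O(n^{-1}))$. It therefore suffices to prove that $\|y-A\|=O(n^{-1})$.

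*Step 1: $y$ and $A$ solve almost the same equation.* Since $g^2a'=1$, two differentiations show that $A$ and $B$ solve
$$f''=Vf,\qquad V=n^2aa'^2+g''/g.$$
Their Wronskian is $AB'-A'B=n^{2/3}/\pi$. By (6) and (2),
$$y''=\Big(16n^2u(u+2)-\frac1{4r^2}\Big)y=(V+q)\,y,\qquad q=-\frac1{4r^2}-\frac{g''}g.$$

The function $q$ is continuous and independent of $N$. It is also $O(u^{-2})$ as $u\to\infty$. Indeed, by (1), $S=a^{3/2}$ satisfies $S\asymp u^2$, $S'\asymp u$, $S''=O(1)$ and $S'''=O(u^{-1})$. Since $\log g=\frac16\log S-\frac12\log S'+\text{const}$, both $(\log g)''$ and $((\log g)')^2$ are $O(u^{-2})$. Consequently
$$J(u)=\int_u^\infty\frac{|q(s)|}{\sqrt{|s|(s+2)}}\,ds$$
is bounded on $[u_0,\infty)$ and tends to $0$ at infinity.

*Step 2: $y$ and $A$ agree at infinity.* Fix $N$ and let $u\to\infty$. By (1) and (2),
$$\tfrac23a^{3/2}=2r^2-1-\log(4r^2)+o(1),\qquad (aa'^2)^{1/4}\sim2\sqrt r.$$
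Use $\operatorname{Ai}\sim m/(2\sqrt\pi)$ for $A$, and $\ell_N(t)\sim e^{-t/2}t^N/N!$ for $y$. This gives
$$A\sim\frac{e^n(4r^2)^ne^{-2nr^2}}{4\sqrt\pi\,n^{1/6}\sqrt r}\sim y.$$
In particular, $\|y\|<\infty$ for each $N$.

*Step 3: variation of constants.* Set
$$R(u)=\frac\pi{n^{2/3}}\int_u^\infty\big(A(u)B(s)-B(u)A(s)\big)\,q(s)\,y(s)\,ds.$$
The function $\langle X\rangle^{1/2}m(X)^2$ is nonincreasing. So for real $Y\le Z$, (5) gives
$$\big(|\operatorname{Ai}(Y)\operatorname{Bi}(Z)|+|\operatorname{Bi}(Y)\operatorname{Ai}(Z)|\big)\,m(Z)\le C\,m(Y)\,|Z|^{-1/2}.$$
Take $Y=n^{2/3}a(u)$ and $Z=n^{2/3}a(s)$. By (2),
$$g(s)^2|Z|^{-1/2}=\frac1{4n^{1/3}\sqrt{|s|(s+2)}}.$$
Both terms of the integral therefore converge absolutely, and
$$|R(u)|\le Cn^{-1}\,\|y\|\,J(u)\,\omega(u).\tag{7}$$

Differentiating twice gives $R''=VR+qy$. Thus $y-A-R$ solves $f''=Vf$, so it is a linear combination of $A$ and $B$. By Step 2 and (7), it is $o(A)$ as $u\to\infty$. Since $B/A\to\infty$, it vanishes identically. Now (7) yields
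$$\|y-A\|\le Cn^{-1}\|y\|\le Cn^{-1}\big(\|A\|+\|y-A\|\big).$$
These norms are finite, so for large $n$ the last term can be absorbed on the left. $\square$

## 4. Proof of the theorem

The plane of $\gamma$ is spanned by $p$ and the tangent vector at $p$, so each $v_j$ is orthogonal to it. Lemma 1 gives
$$W_N^\gamma(z(u,w))=\Big(\frac M{\pi E}\Big)^de^{-2M|w|^2}\,\ell_N(4Mr^2).$$
Define $\tilde u$ by $n(1+\tilde u)^2=Mr^2$, and define $h$ by $n^{2/3}a(\tilde u)=X+h$. Taylor's formula gives, uniformly on $K$,
$$\tilde u=u+\frac{(d-1)r}{4N}+O(N^{-2}),\qquad h=N^{-1/3}\big(b(u)+O(N^{-1})\big).$$
The ratios $M/N$, $n/N$ and $G(\tilde u)/G(u)$ are all $1+O(N^{-1})$. Lemma 2 at $\tilde u$ therefore gives
$$\frac{W_N^\gamma(z(u,w))}{N^{d-1/3}}=\frac{e^{-2M|w|^2}}{(\pi E)^d}\,G(u)\Big[\operatorname{Ai}(X+h)+O\big(N^{-1}m(X+h)\big)\Big].\tag{8}$$

It remains to remove the shift $h$. On $0\le t\le1$, the function $f(t)=\operatorname{Ai}(X+th)$ solves
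$$f''=(Xh^2+th^3)f=\big(ab^2+O(N^{-1})\big)f.$$
Here $ab^2$ is constant in $t$ and bounded on $K$. By Gronwall's inequality, the fundamental matrix of this equation differs by $O(N^{-1})$ from that of $f''=ab^2f$. Hence
$$\operatorname{Ai}(X+h)=\Big(\cosh(b\sqrt a)+O(N^{-1})\Big)\operatorname{Ai}(X)+\Big(\frac{\sinh(b\sqrt a)}{b\sqrt a}+O(N^{-1})\Big)\,h\operatorname{Ai}'(X).\tag{9}$$

Between $X$ and $X+h$, the function $\log m$ has Lipschitz constant $O(N^{1/3})$, while $h=O(N^{-1/3})$. Together with (5), this gives
$$m(X+h)\le Cm(X)=C\pi\big[m\,(\operatorname{Ai}\operatorname{Bi}'-\operatorname{Ai}'\operatorname{Bi})\big](X)\le C'\big(|\operatorname{Ai}(X)|+|\operatorname{Ai}'(X)|\big).\tag{10}$$
Substituting (9) and (10) into (8) proves (3).

Under the rescaling in (4), $X\to2u$ because $a'(0)=2^{5/3}$. The Gaussian factor tends to $e^{-|w|^2}$, and $\mu_0$ tends to $2^{5/3}\pi$. This proves (4). $\square$

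## 5. Comparison with the printed statement

This section is not part of the proof. For $d=2$ and small $(u,w)$, [Lo, Theorem 1.3] reads
$$\frac{W_N^\gamma(z(u,w))}{N^{5/3}}=\frac{e^{-2(N+1)|w|^2}}{4\pi^3E^2}\,\mu_{00}(u)\operatorname{Ai}(X)+\operatorname{Ai}'(X)\cdot O(N^{-2/3}).\tag{11}$$
It differs from (3) in three ways, and each change is forced.

**(i) The exponent.** At $u=0$, $w=0$, formula (3) gives
$$\frac{W_N^\gamma(p)}{N^{5/3}}=\frac{\operatorname{Ai}(0)+(2N)^{-1/3}\operatorname{Ai}'(0)+O(N^{-1})}{2^{1/3}\pi^2E^2}.$$
Since $\operatorname{Ai}'(0)\ne0$, the remainder $O(N^{-2/3})$ fails in (11), and likewise in [Lo, Theorem 1.2(1)]. The exponents $1/3$ and $2/3$ were interchanged in the final expansion of [Lo, §2.4]. Once the $\mu_1$ term is written out, the remaining coefficient of $\operatorname{Ai}'$ is even $O(N^{-1})$.

**(ii) The amplitude.** For $u>0$ write $r=\cosh\tau$. Then
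$$\mu_0=\frac{4\pi a^{1/4}}{\sqrt{\sinh2\tau}}\,\cosh(\sinh2\tau-\tau),$$
and the formula of [Lo, §5.3] simplifies to $\mu_{00}=e^{u(u+2)}\mu_0$. Lohr's computation also contains the prefactor
$$e^{-(N+1)u(u+2)}\,e^{Nu(u+2)}=e^{-u(u+2)},$$
which is omitted from his final formula. With it restored, the two amplitudes agree.

The amplitude is determined on $u\le0$. As $N$ grows, the zeros of $u\mapsto\operatorname{Ai}'(N^{2/3}a(u))$ become dense there. Evaluating (3) at these zeros shows that any continuous amplitude in (11) must equal $\mu_0$ for $u\le0$.

**(iii) The factor $1+O(N^{-1})$.** This factor appears in Lohr's derivation but not in (11). Without it, the main term would be exact at every zero of $\operatorname{Ai}'$.

To see that it is not exact, we quote, here only, the next order of the classical Laguerre expansion [DLMF, §18.15(iv)]. It says that the error inside the brackets in Lemma 2 is $O(n^{-4/3})$ when $n^{2/3}a(u)$ stays bounded.

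Let $X$ be a fixed zero of $\operatorname{Ai}'$, so that $u=O(N^{-2/3})$. We have $G'(0)/G(0)=-3/5$ and $h^3=(2N)^{-1}+O(N^{-5/3})$. Up to $O(N^{-4/3})$, the ratio of the left side of (3) to its $\mu_0$ term is then
$$\frac{M^2}{N^2}\Big(\frac Nn\Big)^{1/3}\cdot\frac{G(\tilde u)}{G(u)}\cdot\frac{\operatorname{Ai}(X+h)}{\cosh(b\sqrt a)\operatorname{Ai}(X)}=1+\Big(\frac{11}6-\frac3{20}+\frac1{12}\Big)\frac1N=1+\frac{53}{30N}.$$

Finally, for $d>2$, [Lo, Theorem 4.3] has $e^{-2(N+1)|w|^2}$ in place of the exact factor $e^{-2M|w|^2}$. These differ by $O(N^{-1})$, uniformly in $w$.
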